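\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prob}[1]{\textsf{#1}}
\newcommand{\eps}{\varepsilon}

\title{Lower bounds for maximum convex subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, the dynamic program of Chv\'atal and Klincsek finds a subset in convex position of maximum size, or of maximum weight, in $O(n^3)$ time. We prove superquadratic lower bounds for these problems. For every $\eps>0$: (1) Every pure dynamic programming algorithm, that is, every $(\max,+)$ circuit, needs $n^{3-\eps}$ operations for the weighted problem, so the classical algorithm is essentially optimal in this class. (2) Every such algorithm needs $n^{7/3-\eps}$ operations for the unweighted problem. Both bounds are unconditional. (3) Under the combinatorial clique hypothesis, the same bounds hold for all combinatorial algorithms, and the cubic bound also holds for finding a convex polygon that encloses maximum weight.

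Our hard unweighted instances have optimum $O(n^{1/3})$. For such inputs the exponent $7/3$ is best possible, since an optimum of size $k$ can be found in $O(kn^2\log^2 n)$ time.
\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in the plane in \emph{general position}, meaning that no three are collinear. A subset of $P$ is \emph{convex} if each of its points is a vertex of its convex hull. Erd\H{o}s and Szekeres~\cite{ES} showed in 1935 that $P$ has a convex subset of size $\Omega(\log n)$. In 1980, Chv\'atal and Klincsek~\cite{CK} showed how to find a largest one in $O(n^3)$ time. Edelsbrunner and Guibas~\cite{EG} later reduced the space to linear.

Similar dynamic programs find largest empty convex polygons~\cite{AR}, convex polygons of minimum area~\cite{EORW}, and convex polygons enclosing maximum weight~\cite{islands,ALP}. Gonz\'alez-Aguilar et al.~\cite{RCH} carried the method over to rectilinear convexity, and took the cubic bounds for ordinary convexity as their benchmark. Several of these problems are NP-hard in three dimensions~\cite{KW,ALP}. In the plane, we know of no earlier superquadratic lower bound for any of the following problems.

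\medskip
\noindent\prob{MaxConvex}: Find a convex subset of $P$ of maximum size.

\noindent\prob{MaxWeightConvex}: Given a nonnegative weight $w(p)$ for each $p\in P$, find a convex subset of $P$ of maximum total weight.

\noindent\prob{MaxWeightIsland}: Given a positive or negative weight $w(p)$ for each $p\in P$, find $S\subseteq P$ maximizing the total weight of the points of $P$ in the convex hull of $S$.
\medskip

We prove lower bounds in two settings. The first is that of $(\max,+)$ circuits, the standard model of pure dynamic programming~\cite{JS,Jukna}, and needs no hypothesis. The second assumes the \emph{combinatorial clique hypothesis}~\cite{ABV}: for no constants $r\ge3$ and $\eps>0$ can a combinatorial algorithm detect an $r$-clique in an $N$-vertex graph in $O(N^{r-\eps})$ time. The word ``combinatorial'' is informal and excludes methods such as fast matrix multiplication; see~\cite{CIMY} for a discussion. The 3SUM and APSP hypotheses were recently refuted~\cite{AV}, but the known combinatorial algorithms for cliques and Boolean matrix products save only subpolynomial factors~\cite{AFS,CLW}. We also state our reductions in a form that does not use this word.

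In Section~\ref{sec:size}, we prove a lower bound of $n^{7/3-\eps}$ for \prob{MaxConvex} in both settings. In Section~\ref{sec:weight}, we prove a lower bound of $n^{3-\eps}$ for \prob{MaxWeightConvex} in both settings, and for \prob{MaxWeightIsland} in the second. These cubic bounds match the algorithms of~\cite{CK} and~\cite{islands}. In Section~\ref{sec:small}, we show that the exponent $7/3$ is best possible for inputs with optimum $O(n^{1/3})$, which include our hard instances. None of our results rules out faster algebraic algorithms.

The main difficulty is that convexity imposes only inequalities, and that unweighted points offer no direct way to penalize slack in them. We overcome it by showing that the largest convex subsets of suitable point sets are exactly the runs of a small machine whose state is a line.

Some ingredients come from earlier work. Clique reductions for axis-parallel problems were given by Chan~\cite{Chan} and by Backurs, Dikkala and Tzamos~\cite{BDT}. Covering a clique by windows that slide around a cycle is an idea of Lincoln, Vassilevska Williams and Williams~\cite{LVW}. We also use Elekes' grid with many point--line incidences~\cite{Elekes}, a perturbation modelled on Horton sets~\cite{Horton}, and the monotone circuit bounds of Razborov~\cite{Razborov} and Alon and Boppana~\cite{AB}.

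\section{Some notation and definitions}\label{sec:notation}

Throughout, $m$ is a constant and $N$ is sufficiently large. Hidden constants may depend on $m$. A family of rational numbers is \emph{short} if it has a common denominator $N^{O(1)}$ and numerators of absolute value $N^{O(1)}$. We write $z_+=\max\{z,0\}$.

\begin{definition}
A \emph{chain} is a sequence of points with increasing $x$-coordinates in which the slopes of successive edges do not decrease. The \emph{bend} at a vertex is the increase of the slope there. A chain is \emph{strict} if all its bends are positive.
\end{definition}

\begin{definition}
A \emph{$(\max,+)$ circuit} for $P$ has one input $z_p$ for each $p\in P$, arbitrary real constants, and gates that compute the maximum or the sum of two arguments. It \emph{solves} \prob{MaxWeightConvex} on $P$ if, for all nonnegative weights $z_p$, it outputs the maximum weight of a convex subset. It \emph{solves} \prob{MaxConvex} on $P$ if it does so for all weights in $\{0,1\}$.
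\end{definition}

The circuit may depend on $P$ in any way, so geometric preprocessing is free. The classical algorithm is such a circuit. Assume that the $y$-coordinates are distinct, choose the lowest vertex $v$ of the solution, move $v$ to the origin, and apply
\begin{equation}\label{eq:proj}
(x,y)\mapsto(x/y,\,1/y)
\end{equation}
to the points above it. Convex subsets with lowest vertex $v$ become strict chains. Start with $f(q)=z_q$ for all $q$. Go through the pairs $p,q$, with $p$ left of $q$, by increasing slope, and replace $f(q)$ by $\max\{f(q),f(p)+z_q\}$. Over all choices of $v$ this takes $O(n^3)$ gates.

\begin{definition}
Let $P$ be a set of points with positive weights, each carrying $O(1)$ \emph{labels}, possibly none. A label is a pair of integers. For a graph $\Gamma$ on $\{0,\dots,N-1\}$, let $P_\Gamma$ be the set of points all of whose labels are edges of $\Gamma$. We say that $P$ \emph{encodes $r$-cliques} with threshold $W$ if no convex subset of $P$ weighs more than $W$ and, for every $\Gamma$, the set $P_\Gamma$ has a convex subset of weight $W$ if and only if $\Gamma$ has an $r$-clique.
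\end{definition}

\begin{lemma}\label{lem:circuit}
Let $P$ have $n$ points and encode $r$-cliques, for a constant $r\geq3$. A $(\max,+)$ circuit that outputs the maximum weight of a convex subset whenever $z_p\in\{0,w(p)\}$ for all $p$ has $\Omega((N/\log N)^r)-O(n)$ gates.
\end{lemma}

\begin{proof}
We use the envelope argument of~\cite{JS}. Let $\bar g$ be the value of a gate $g$ when $z_p=w(p)$ for all $p$. On the inputs considered, $g\le\bar g$; call $g$ \emph{full} if $g=\bar g$. A sum is full if and only if both arguments are full. A maximum $g$ is full if and only if some argument $h$ with $\bar h=\bar g$ is full. Constants are always full.

Set $z_p=w(p)$ for $p\in P_\Gamma$ and $z_p=0$ otherwise. Then the fullness of an input is a constant or a conjunction of $O(1)$ edge variables, and the output is full if and only if $\Gamma$ has an $r$-clique. So we obtain a monotone Boolean circuit for $r$-clique with $O(n)$ additional gates. For fixed $r$, every such circuit has $\Omega((N/\log N)^r)$ gates~\cite{AB}.
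\end{proof}

Our point sets consist of seven small pieces of the following kind.

\begin{definition}\label{def:gadget}
A \emph{gadget} is a set $G$ of points with positive integer weights, lying on $C$ vertical lines called \emph{columns}, together with integers $D\ge1$, $\beta$ and $\tau$. A chain in $G$ is \emph{admissible} if all its slopes lie in $[-\frac12,D+\frac12]$, and \emph{tight} if it is admissible and has weight $\tau$. We require:
\begin{enumerate}
\item[(G1)] Every admissible chain has weight at most $\tau$.
\item[(G2)] The first edge of a tight chain lies on a line $y=u$, and its last edge lies on a line $y=Dx-\beta+v$. We call $u$ its \emph{entry} and $v$ its \emph{exit}.
\item[(G3)] Every point has weight at most $10\tau/(9C)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:heptagon}
Let $G_0,\dots,G_6$ be gadgets with the same $\tau$ and the same $C\ge N$, whose coordinates and parameters are short. With $O(1)$ arithmetic operations per point, their disjoint union can be placed as a set $P$ in general position, with integer coordinates $N^{O(1)}$, such that:
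\begin{enumerate}
\item No convex subset of $P$ weighs more than $7\tau$.
\item The convex subsets of weight $7\tau$ are exactly the unions of tight chains $S_i\subseteq G_i$ in which the exit of $S_i$ equals the entry of $S_{i+1}$ for all $i$, modulo $7$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Placement.} Fix a convex heptagon $V_0\dots V_6$ with integer vertices in counter-clockwise order, and put $E_i=V_{i+1}-V_i$. Take it so close to regular that the line through $V_i$ with direction $E_i-E_{i-1}$ strictly separates $V_{i+1},V_{i+2},V_{i+3}$ from $V_{i-1},V_{i-2},V_{i-3}$. Let $\Lambda$ be a large power of $N$. Define the coordinates $(x,y)$ of a point $q$ in \emph{frame $i$} by
\[
\det(E_{i-1},q-\Lambda V_i)=y,\qquad \det(E_i,q-\Lambda V_i)=y-D_ix+\beta_i .
\]
This frame preserves orientation. In it, $E_{i-1}$, $E_i$ and $E_i-E_{i-1}$ are positive multiples of $(1,0)$, $(1,D_i)$ and $(0,1)$. Draw $G_i$ in frame $i$ and call the result \emph{cluster $i$}. The following statements hold in frame $i$, the last two because $\Lambda$ is large.
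\begin{enumerate}
\item[(a)] The function $y-D_ix+\beta_i$ is the $y$-coordinate of frame $i+1$.
\item[(b)] Let $a$ lie in one of the clusters $i-1,i-2,i-3$, and $b$ in one of the clusters $i+1,i+2,i+3$. Then cluster $i$ lies strictly right of $a$, strictly left of $b$, and strictly below the segment $ab$.
\item[(c)] Segments from cluster $i-1$ to cluster $i$ have slope within $\frac12$ of $0$. Segments from cluster $i$ to cluster $i+1$ have slope within $\frac12$ of $D_i$.
\end{enumerate}

\emph{Perturbation.} We move the points three times. Each move is so small that it preserves the orientation of every triple that is not collinear at that moment. Inverse powers of $N$ suffice, so we can clear denominators at the end. A point interior to a convex hull stays interior under such a move. Hence a subset that is convex at the end is, at every earlier stage, \emph{weakly convex}: none of its points is interior to its hull.

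(i) Let $X\ge1$ bound $|x|$ in all gadgets. In frame $i$, add $\eta_1\bigl(x^2-10X(y-D_ix/2)\bigr)$ to the $y$-coordinate of each point of cluster $i$. This makes every chain of the cluster strict. Within the cluster, a slope $0$ grows by at least $3\eta_1$, and a slope $D_i$ drops by at least $3\eta_1$. The slope of a segment to a neighbouring cluster changes by at most $\eta_1N^{O(1)}/\Lambda<\eta_1$.

(ii) By scaling and translating, identify the original heights in a column with integers $y\in[0,U^\nu)$, where $U=\lceil\sqrt N\rceil$ and $\nu=O(1)$. Let $d_0(y),\dots,d_{\nu-1}(y)$ be the digits of $y$ in base $U$. Move the point horizontally by $\eta_2h(y)$, where
\[
h(y)=\sum_{l=0}^{\nu-1}d_l(y)\,U^{-l(\nu+3)} .
\]
The column becomes an affine image of a set of points $(y,h(y))$. If some of these form a chain, then so do the integer points $(y,d_0(y))$, because the other terms change each orientation determinant by less than $1$. A convex sequence with values in $\{0,\dots,U-1\}$ has at most $2U$ terms above its minimum. The remaining points share $d_0$, and we repeat the argument with $d_1$, and so on. Thus a chain has at most $2U\nu+1$ points, and the same holds for concave sequences. So a weakly convex subset of one column now has at most $\gamma=O(\sqrt N)$ points.

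(iii) Number all points and add $\eta_3(j,j^2)$ to the $j$-th one. Each orientation determinant is a quadratic polynomial in $\eta_3$ with nonzero leading coefficient. For small $\eta_3$ the set is therefore in general position.

\emph{Matching tight chains form a convex set.} By (a), the last edge of $S_i$ and the first edge of $S_{i+1}$ lie on one line. The seven chains thus form a closed polygon with no right turns and total turning $2\pi$. After (i) every vertex is a strict left turn, and (ii) and (iii) preserve this.

\emph{No other convex set is as heavy.} Let $S$ be convex and let $S_i$ be its part in cluster $i$. We argue in the unperturbed placement, where $S$ is weakly convex. Call a nonempty $S_i$ \emph{two-sided} if $S$ contains points $a,b$ as in (b). In that case $a,S_i,b$ is a chain, since a point of $S_i$ above the lower hull of $S_i\cup\{a,b\}$ would be interior. In particular, $|S_i|\le C$. Any other $S_i$ has at most $2C+2\gamma$ points, because it has at most two in each column other than its leftmost and rightmost ones.

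Suppose that $S$ misses a cluster. If all nonempty parts are two-sided, then $|S|\le6C$. Otherwise $S$ misses three consecutive clusters, so it has at most four nonempty parts. At most one of them is followed by three missed clusters, and at most one is preceded by three. Hence $|S|\le 6C+4\gamma$. In both cases, (G3) bounds the weight by $(60/9+o(1))\tau<7\tau$.

Suppose now that $S$ meets all clusters. For all $a\in S_{i-1}$ and $b\in S_{i+1}$, the sequence $a,S_i,b$ is a chain, so $S_i$ is admissible by (c). By (G1) the weight is at most $7\tau$, with equality only if every $S_i$ is tight, say with entry $u_i$ and exit $v_i$. In that case every $b\in S_{i+1}$ lies on or above the line through the last edge of $S_i$, which by (a) gives $u_{i+1}\ge v_i$. Symmetrically, $v_i\ge u_{i+1}$.
\end{proof}

\section{Convex subsets of maximum size}\label{sec:size}

In this section we encode $7m$-cliques with $O(N^{3m+3})$ points of weight one. We proceed in three steps. The first converts programs that act on lines into gadgets. The second provides two subroutines. The third gives a program that tests one seventh of a clique.

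\medskip
{\bf The first step:} Here a \emph{line} is a function $\ell(x)=\sigma x+b$ with integers $\sigma$ and $b$. Its \emph{height} at time $t$ is $\ell(t)$.

\begin{definition}
A \emph{program} consists of a finite set of constant lines, called \emph{initial}, and a sequence of instructions at increasing integer times. An instruction at time $t$ has a \emph{rule}, which assigns a set $A(y)\subseteq\{0,1\}$ to every integer $y$. To execute it on a line $\ell$, we choose $e\in A(\ell(t))$; if there is no choice, the execution is abandoned. The instruction has one of two types:
\begin{itemize}
\item A \emph{turn} with a fixed sign $s=\pm1$ replaces $\ell$ by $\ell(x)+es(x-t)$.
\item A \emph{shift} by a fixed integer $c\ne0$ replaces $\ell$ by $\ell+ec$. The next instruction must come after time $t+2|c|$.
\end{itemize}
A \emph{run} starts with an initial line, executes all instructions, and ends with a constant line.
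\end{definition}

A \emph{test} is a turn with $A(y)=\{0\}$ for all $y$. It may attach labels to heights, and a run \emph{collects} the labels of the height at which it passes the test. If $\mathcal L$ is the set of lines that can reach an instruction at time $t$, the \emph{cost} of that instruction is
\[
\min\Bigl\{|\mathcal L|,\ \max_{\ell\in\mathcal L}\bigl(|\ell(t)|+(|c|+1)(|\sigma|+1)\bigr)\Bigr\},
\]
where $c=0$ for a turn. Thus many lines are cheap as long as they share few heights.

\begin{lemma}\label{lem:program}
A program with $I$ instructions, at least one of them a shift, and total cost $Z$ yields a gadget with $O(Z)$ points of weight one and $C=\Theta(I)$ columns. Its tight chains correspond to the runs. The chain of a run from $u$ to $v$ has entry $50u$ and exit $50v$, and carries exactly the labels that the run collects.
\end{lemma}

\begin{proof}
\emph{Construction.} Represent $\ell$ by $\hat\ell(x)=50\,\ell(x/25)=2\sigma x+50b$, which is even at all integers. An instruction at time $t$ gets two \emph{hinges} $h_1=25t-5$ and $h_2$, with signs $s_1$ and $s_2$. For a turn, $h_2=h_1+10$ and $s_1=s_2=s$. For a shift, $h_2=h_1+50|c|$ and $s_1=-s_2$ is the sign of $c$. The columns of the instruction are at the integers within distance $5$ of its hinges. Columns that are not hinges are \emph{rails}. The columns of each instruction lie left of those of the next one.

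For $e,e'\in\{0,1\}$ put
\[
f_{\ell,e,e'}(x)=\hat\ell(x)+es_1(x-h_1)_++e's_2(x-h_2)_+ .
\]
To the right of $h_2$, the function $f_{\ell,e,e}$ represents the line produced by the choice $e$. Moreover,
\begin{equation}\label{eq:parity}
f_{\ell,e,e'}(25t)=50\,\ell(t)+5s_1e,\qquad f_{\ell,e,e'}(h_2+5)\equiv e+e'\pmod 2 .
\end{equation}
Let $F(x)=\sum(x-h)_+$, summed over all hinges $h$ of negative sign in the program. Let $D\geq1$ be the number of these hinges and $\beta$ their sum, so that $F(x)=Dx-\beta$ for large $x$.

For each instruction, each line $\ell$ that can reach it, and each $e\in A(\ell(t))$, put the point of the graph of $f_{\ell,e,e}+F$ in every column of the instruction. Each column gets at most a constant times the cost of the instruction. For a test, the labels of a height go on the corresponding point of the rail $25t$. Finally, raise all hinge points by $\delta=1/(4X)$, where $X$ is the width of the gadget.

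Let $R$ be the number of rails and $\tau=R+D$. Since $R\ge19C/21$, condition (G3) holds.

\emph{Runs give tight chains.} A run determines a piecewise linear function $f$, and $f+F$ is convex. Its slope grows from $0$ to $D$, by unit bends at $D$ of the hinges. Take its points on all rails and on these $D$ hinges. They remain a chain after the raising, and this chain has $\tau$ points.

\emph{The bound (G1).} Take an admissible chain and lower its hinge points again. Orientation determinants change by less than $1$ and become integers, so the \emph{lowered} sequence is a chain. Its slopes lie in $(-1,D+1)$.

Call a hinge vertex \emph{good} if the chain visits both adjacent rails, and \emph{bad} otherwise. At a good vertex, both lowered slopes are integers in $[0,D]$. They are different, because the vertex was convex while raised. Hence there are at most $D$ good vertices. Charge each bad vertex to an unvisited adjacent rail. No rail is adjacent to two hinges, so the chain has at most $R+D$ points.

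\emph{Tight chains give runs.} In a tight chain there are $D$ good vertices, and every unvisited rail is charged. The first two and last two columns are not adjacent to hinges, so they are visited. The first and last slopes are therefore integers in $[0,D]$. It follows that they are $0$ and $D$, that each good vertex has lowered bend $1$, and that all other lowered bends are zero.

A bad vertex would have exactly one visited adjacent rail, and the point there is not raised. As its lowered bend is zero, the bad vertex would lie strictly above the segment joining its neighbours. So there are no bad vertices, and all rails are visited.

Subtract $F$ from the lowered chain. We obtain a function $f$ that starts with slope $0$ and whose slope changes only at hinges, by zero or by the sign of the hinge. By the choice of points in the first column, $f$ starts as $\hat\ell$ for an initial line $\ell$.

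Suppose inductively that $f$ arrives at an instruction as $\hat\ell$, for a line $\ell$ that can reach it. On the columns of this instruction, $f=f_{\ell,e,e'}$ for some $e,e'$. The first value in~\eqref{eq:parity} determines $e$ by its parity, and then determines $\ell(t)$. Since the chain has a point on the rail $25t$, we get $e\in A(\ell(t))$. All points on the rail $h_2+5$ have even height after subtracting $F$, so $e'=e$. Thus $f$ executes the instruction. Its final slope is $0$, so it describes a run. This also proves (G2) and the statements on entries, exits and labels.
\end{proof}

{\bf The second step:} A program is \emph{deterministic} if its rules never offer two choices. Our first subroutine makes lines horizontal without losing information.

\begin{lemma}\label{lem:ramp}
Fix $\eps>0$, and let $J\geq1$ and $H\ge J^2$ be integers. There is a deterministic sequence of $O(J)$ turns, all after a given time $t_0$, that maps the lines with $|\sigma|\le J$ and $|\ell(t_0)|\le H$ injectively to constant lines. Its total cost is $O(J^{1+\eps}H)$. All heights, and all times measured from $t_0$, are polynomial in $H$.
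\end{lemma}

\begin{proof}
A deterministic turn is injective, because it preserves the height that its rule reads. Let $B$ be a large constant. We work in stages, each of which estimates the slope from the height after a long wait.

Put $L=\lceil BH/J\rceil$ if $J\ge B$, and $L=11H$ otherwise. For $j=1,\dots,J$, turn down at time $t_0+L+j$ exactly when the height is at least $(j-\frac12)L$. For $j=1,\dots,J$, turn up at time $t_0+L+J+j$ exactly when the height is at most $-(j-\frac12)L$.

Let $\sigma$ be the slope at time $t_0$. During the stage all slopes have absolute value at most $2J$. So every height that is read differs from $\sigma L$ by at most $H+4J^2\le5H$. The number of downward turns is therefore within $5H/L+\frac12$ of $\sigma_+$, and the number of upward turns is within the same distance of $(-\sigma)_+$.

If $J<B$, this distance is less than $1$. The final slope is then $0$, and we stop. If $J\ge B$, the final slope has absolute value at most $10H/L+1\le11J/B$. The final height has absolute value at most $JL+5H\le(B+6)H$. We then repeat from time $t_0+L+2J$, with $J'=\lfloor11J/B\rfloor$ and $H'=(B+6)H$.

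A stage has $2J$ turns and cost $O(JH)$. We have $J'H'\le22JH$, and there are at most $1+\log_{B/11}J$ stages. For large $B$ the bounds follow.
\end{proof}

This subroutine can be reversed. Suppose that a deterministic turn at time $t$ takes $\ell$ to $\ell'$. Then the turn at time $-t$ with the same sign and rule takes $\ell'(-x)$ to $\ell(-x)$. Thus the \emph{mirror image} of the subroutine produces, from distinct constant lines, any chosen lines with $|\sigma|\le J$ and $|\ell(0)|\le H$. It uses negative times only and obeys the same cost bound.

\begin{lemma}\label{lem:rename}
Let $Y$ be a set of constant lines and $\varphi$ a partial map from $Y$ to constant lines, all with short heights. There is a deterministic sequence of $O(\log N)$ instructions, each of cost at most $|Y|$, that maps $y$ to $\varphi(y)$ where $\varphi$ is defined and abandons the other lines of $Y$.
\end{lemma}

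\begin{proof}
One turn, with $A(y)=\{0\}$ on the domain of $\varphi$ and $A(y)=\emptyset$ elsewhere, abandons the other lines. Using a compulsory shift at each end, assume that $y$ and $\varphi(y)$ lie in $[0,M)$, with $M=N^{O(1)}$ a power of two. Make four passes:
\[
y\ \to\ y+M\varphi(y)\ \to\ M\varphi(y)\ \to\ \varphi(y)+M\varphi(y)\ \to\ \varphi(y).
\]
Each pass changes one binary digit at a time, by a shift, and the current height determines whether that digit must change. The number of lines never grows.
\end{proof}

{\bf The third step:} Choose distinct primes $q_1,\dots,q_m$ in $[N,2N]$ and put $K=q_1\cdots q_m$. A \emph{block} is an integer $a\in[0,K)$. Its \emph{vertices} are $a\bmod q_1,\dots,a\bmod q_m$. By the Chinese remainder theorem, every $m$-tuple of vertices of $\Gamma$ is the tuple of some block.

\begin{lemma}\label{lem:phase}
There are distinct integers $\langle a_0,a_1,a_2\rangle$, one for each triple of blocks, and a program with $\Theta(K)$ instructions and cost $O(N^{3m+3})$, with the following property. The program has one run for each quadruple of blocks $(a_0,a_1,a_2,a_3)$, and no others. This run goes from $\langle a_0,a_1,a_2\rangle$ to $\langle a_1,a_2,a_3\rangle$. It collects exactly the pairs among the $3m$ vertices of $a_0,a_1,a_2$ and the pairs formed by a vertex of $a_0$ and a vertex of $a_3$.
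\end{lemma}

\begin{proof}
Let $J=3K$, and let $H$ be a sufficiently large constant times $K^2N^2$. By the mirror image of Lemma~\ref{lem:ramp}, there are distinct constant lines $\langle a_0,a_1,a_2\rangle$ that are transformed, before time $0$, into the lines
\[
3(a_1x+b),\qquad b=a_0+2Ka_2 .
\]
These $K^3$ constants are the initial lines. The program begins with a test that labels the height $\langle a_0,a_1,a_2\rangle$ with all pairs among the $3m$ vertices, and continues with this transformation.

Next come $K$ rounds. During them, every line has the form $3(a_1x+b)+\mu$ with $\mu\in\{0,1,2\}$. A rule can read $\mu$, since it is the height modulo $3$. We call a line \emph{waiting}, \emph{active} or \emph{done} when $\mu$ is $0$, $1$ or $2$, respectively. Round $d=1,\dots,K$ takes place between times $(d-1)Q$ and $dQ$, for a suitable $Q=O(N^2)$, and consists of:
\begin{enumerate}
\item A compulsory shift by $3$ for waiting lines. They now have $b=a_0+d+2Ka_2$.
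\item An optional shift by $1$ for waiting lines, which makes them active.
\item For all $i,j\in\{1,\dots,m\}$, a test at a time divisible by $q_iq_j$. It gives each height $3z+1$ the label $\bigl((z-d)\bmod q_i,\ z\bmod q_j\bigr)$.
\item A compulsory shift by $1$ for active lines, which makes them done.
\end{enumerate}
Consider a line that is activated in round $d$, and put $a_3=(a_0+d)\bmod K$. At the time $t$ of the test for $i,j$, we have $z=a_1t+b\equiv a_0+d$ modulo both $q_i$ and $q_j$. So the label consists of the $i$-th vertex of $a_0$ and the $j$-th vertex of $a_3$. The line collects no labels in other rounds. As $d$ ranges over $1,\dots,K$, the block $a_3$ takes every value once.

After the last round this line is $3(a_1x+b)+2$, with $b=a_0+d+2Ka_2$ and $a_0+d<2K$. It therefore determines $a_1$, $a_2=\lfloor b/2K\rfloor$ and $a_3=b\bmod K$. Apply Lemma~\ref{lem:ramp} with $t_0=KQ$ to make all lines constant. Then apply Lemma~\ref{lem:rename} to send each done line to $\langle a_1,a_2,a_3\rangle$ and to abandon the lines that are still waiting.

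It remains to bound the cost. During the rounds, slopes are at most $3K$ and heights are $O(K^2Q)\le H$. So the $O(K)$ instructions of the rounds cost $O(K^3N^2)$ in total. With $\eps=1/m$, the two uses of Lemma~\ref{lem:ramp} cost $O(K^{3+1/m}N^2)=O(N^{3m+3})$. At most $6K^3$ lines reach any instruction, so the first test and the final renaming cost $O(K^3\log N)$.
\end{proof}

\begin{lemma}\label{lem:encode}
There is a set of $O(N^{3m+3})$ points of weight one, in general position and with integer coordinates $N^{O(1)}$, that encodes $7m$-cliques with threshold $W=O(N^m)$. It can be constructed in $O(N^{4m}\log N+N^{3m+3})$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:program} to the program of Lemma~\ref{lem:phase}, and Lemma~\ref{lem:heptagon} to seven copies of the resulting gadget. Put $W=7\tau=O(K)$. The convex subsets of size $W$ correspond to the cyclic sequences of blocks $a_0,\dots,a_6$, where the $i$-th run goes from $\langle a_i,a_{i+1},a_{i+2}\rangle$ to $\langle a_{i+1},a_{i+2},a_{i+3}\rangle$.

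Any two positions on a cycle of length seven are at distance at most three. Hence the labels of such a subset are exactly all pairs among the $7m$ vertices of its blocks. The subset lies in $P_\Gamma$ if and only if these vertices are pairwise adjacent in $\Gamma$, and so form a $7m$-clique.

To construct the gadget, follow the $O(K^3)$ lines through the $O(K)$ instructions, removing duplicates by sorting.
\end{proof}

\begin{theorem}\label{thm:size}
Let $\eps>0$.
\begin{enumerate}
\item There are sets $P$ of $n$ points, for arbitrarily large $n$, on which every $(\max,+)$ circuit solving \prob{MaxConvex} has at least $n^{7/3-\eps}$ gates.
\item If \prob{MaxConvex} can be solved in $O(n^\alpha)$ time, $\alpha\ge2$, then for every fixed $m$, $7m$-cliques can be detected in $O(N^{(3m+3)\alpha})$ time. Under the combinatorial clique hypothesis, no combinatorial algorithm solves \prob{MaxConvex} in $O(n^{7/3-\eps})$ time.
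\end{enumerate}
Both statements hold for points in general position, with polynomially bounded integer coordinates and optimum $O(n^{1/3})$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:circuit} and~\ref{lem:encode}, the circuit has $\Omega((N/\log N)^{7m})$ gates, while $n=O(N^{3m+3})$. Taking $m$ large proves the first statement. For the second, run the algorithm on $P_\Gamma$, and note that $(3m+3)(7/3-\eps)<7m$ for large $m$. The first column of each gadget has $K^3$ unlabelled points. So $P$ and every $P_\Gamma$ have $n\ge K^3$ points and optimum $O(K)=O(n^{1/3})$.
\end{proof}

\section{Maximum weight convex subsets and islands}\label{sec:weight}

With weights, three columns can reward a bend of any size. This lets one gadget replace a whole block by another, and it raises the exponent to $3$.

\subsection{Maximum weight convex subset}

\begin{lemma}\label{lem:encodeweight}
There is a set of $O(N^{m+4})$ points in general position, with integer coordinates and positive integer weights $N^{O(1)}$, that encodes $3m$-cliques. It can be constructed in $O(N^{2m+4})$ time.
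\end{lemma}

\begin{proof}
Take three disjoint sets of $m$ primes in $[N,2N]$. They define blocks of \emph{types} $0$, $1$ and $2$, as in Section~\ref{sec:size}. Let $K$ be the largest of the three products, let $T$ be a prime in $(4N^2,8N^2)$, and put $D=2K$. All seven gadgets have the $C=T+3$ columns $x=-1,0,\dots,T+1$.

\emph{The gadgets $G_0,G_1,G_2$.} For a block $a$ of type $i$ and a block $a'$ of type $i+1$ (modulo $3$), define the convex function
\[
f_{a,a'}(x)=\begin{cases}
Ta & \text{if } x\le0,\\
Ta+(a'-a+K)x & \text{if } 0\le x\le T,\\
Ta'+KT+D(x-T) & \text{if } x\ge T.
\end{cases}
\]
The gadget $G_i$ consists of the points of these graphs in the $C$ columns, and has $\beta=KT$. All heights are integers in $[0,H]$ with $H=O(TK)$, so there are $O(T^2K)=O(N^{m+4})$ points.

Put $M=100H$ and $\tau=CM+D$. Give the point $(x,y)$ the weight $M+\theta_xy$, where
\[
(\theta_{-1},\theta_0,\theta_1)=(\theta_{T-1},\theta_T,\theta_{T+1})=(1,-2,1)
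\]
and all other $\theta_x$ are zero. Condition (G3) holds. A chain that misses a column weighs at most $(C-1)M+8H<\tau$. An admissible chain that visits all columns has integer slopes in $[0,D]$. Its weight is $CM$ plus its bends at $0$ and $T$, which is at most $\tau$. Equality means that it starts with slope $0$, ends with slope $D$, and bends nowhere else. Its points at $x=0$ and $x=T$ then identify it as the graph of some $f_{a,a'}$. Conversely, each such graph is tight, with entry $Ta$ and exit $Ta'$.

Label the point $(0,Ta)$ with all pairs among the vertices of $a$. For each prime $q$ of type $i$ and each prime $q'$ of type $i+1$, choose $x\in[0,T)$ with $x\equiv0\pmod q$ and $x\equiv T\pmod{q'}$. Then $f_{a,a'}(x)=(T-x)a+xa'+Kx$ is congruent to $Ta$ modulo $q$, and to $Ta'+KT$ modulo $q'$. Since $T$ is invertible modulo both primes, a point of this column determines the pair $(a\bmod q,\ a'\bmod q')$. Label it with this pair.

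\emph{The gadgets $G_3,\dots,G_6$.} These consist of the points $(x,Ta+Dx_+)$, for the blocks $a$ of type $0$. They have $\beta=0$ and no labels. We use the same $M$ and $\tau$, but only $(\theta_{-1},\theta_0,\theta_1)=(1,-2,1)$ are nonzero. By the same argument, there is exactly one tight chain for each $a$, with entry and exit $Ta$.

By Lemma~\ref{lem:heptagon}, the convex subsets of weight $7\tau$ correspond to the triples of blocks, one of each type. The labels of such a subset are all pairs among the $3m$ vertices of its blocks. Enumerating all pairs $a,a'$ constructs the set within the stated time.
\end{proof}

\begin{theorem}\label{thm:weight}
Let $\eps>0$.
\begin{enumerate}
\item There are sets $P$ of $n$ points, for arbitrarily large $n$, on which every $(\max,+)$ circuit solving \prob{MaxWeightConvex} has at least $n^{3-\eps}$ gates.
\item If \prob{MaxWeightConvex} can be solved in $O(n^\alpha)$ time, $\alpha\ge2$, then for every fixed $m$, $3m$-cliques can be detected in $O(N^{(m+4)\alpha})$ time. Under the combinatorial clique hypothesis, no combinatorial algorithm solves \prob{MaxWeightConvex} in $O(n^{3-\eps})$ time.
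\end{enumerate}
Both statements hold for points in general position, with polynomially bounded integer coordinates and weights.
\end{theorem}

\begin{proof}
Argue as for Theorem~\ref{thm:size}, using Lemma~\ref{lem:encodeweight} and the fact that $3m/(m+4)$ tends to $3$.
\end{proof}

\subsection{Maximum weight island}

\begin{theorem}\label{thm:island}
Let $\eps>0$. Under the combinatorial clique hypothesis, no combinatorial algorithm solves \prob{MaxWeightIsland} in $O(n^{3-\eps})$ time. If all weights are $\pm1$, none solves it in $O(n^{7/3-\eps})$ time.
\end{theorem}

\begin{proof}
Start from the set $P_\Gamma$ given by Lemma~\ref{lem:encodeweight}, or by Lemma~\ref{lem:encode} for the second statement. Let $W$ be the threshold, and let $o$ be the centroid of the large heptagon. Give each $p\in P_\Gamma$ a \emph{twin} $p'=p+\eta(p-o)$ of weight $-w(p)$. Take $\eta$ so small that replacing points by their twins preserves the orientation of every triple of distinct points of $P_\Gamma$. Restore general position by move (iii) of Lemma~\ref{lem:heptagon}.

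A convex subset $S$ of weight $W$ meets all seven clusters, so $o$ is interior to its hull. The twins of the points of $S$ thus lie outside the hull. Every other point lies inside if and only if its twin does. So the hull encloses weight $W$.

Conversely, the weight enclosed by any convex region is at most the weight of the set $S$ of those $p\in P_\Gamma$ that lie in the region while $p'$ does not. This set is convex: if $p\in S$ were inside a triangle spanned by $S$, then $p'$ would be too. Hence the optimal island has weight $W$ exactly when $\Gamma$ has the required clique.
\end{proof}

\section{Point sets with no large convex subset}\label{sec:small}

We finish by showing that the exponent in the second statement of Theorem~\ref{thm:size} cannot be raised for the inputs that it covers. We use two known tools. A face in an arrangement of $n$ rays has $O(n)$ edges and can be computed in $O(n\log n)$ time~\cite{ABP}. A simple polygon with $n$ edges can be preprocessed in $O(n\log n)$ time so that the first boundary point hit by a query ray is found in $O(\log n)$ time~\cite{HS}.

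\begin{theorem}
\prob{MaxConvex} can be solved in $O(kn^2\log^2n)$ time, where $k$ is the size of the optimum. For $k=O(n^{1/3})$ this is $O(n^{7/3}\log^2 n)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:proj}, it suffices to find a longest strict chain in each of $n$ point sets. Let $s_j(q)$ be the smallest final slope of a strict chain with $j$ edges that ends at $q$, or $\infty$ if there is none. With $s_0=-\infty$,
\[
s_{j+1}(q)=\min\{\operatorname{slope}(pq): p\text{ is left of }q,\ \operatorname{slope}(pq)>s_j(p)\}.
\]
At most $k$ values of $j$ are needed, so it is enough to compute $s_{j+1}$ from $s_j$ in $O(n\log^2n)$ time. By divide and conquer on the $x$-coordinate, it is enough to handle in $O(n\log n)$ time the case in which the points $p$ and the points $q$ are separated by a vertical line.

Dualize each point $p$ to the line $p^*\colon y=p_xx-p_y$. Then $p^*$ and $q^*$ cross at $x=\operatorname{slope}(pq)$. For each $p$, draw the rightward ray of $p^*$ that starts at $x=s_j(p)$; if $s_j(p)=-\infty$, start it left of all crossings. The minimum for $q$ is the abscissa at which $q^*$, traversed from the left, first meets a ray.

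All these traversals start in the same face of the arrangement of rays. Clip this face to a large box. The result is simply connected, because every ray reaches the boundary of the box. Regarding the rays as infinitesimally thin slits, we obtain a simple polygon with $O(n)$ edges, and one ray shooting query for each $q$ completes the computation.
\end{proof}

\section*{Summary of notation}

\begin{center}
\begin{tabular}{lll}
Notation & Description & Section\\ \hline
$\Gamma$, $N$ & Input graph and its number of vertices & \ref{sec:notation}\\
$P_\Gamma$ & Points of $P$ all of whose labels are edges of $\Gamma$ & \ref{sec:notation}\\
$W$ & Threshold of a set that encodes cliques & \ref{sec:notation}\\
$C$, $\tau$ & Number of columns of a gadget, weight of its tight chains & \ref{sec:notation}\\
$D$, $\beta$ & Slope and offset of the exit lines of a gadget & \ref{sec:notation}\\ \hline
$A(y)$ & Choices that an instruction allows at height $y$ & \ref{sec:size}\\
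$J$, $H$ & Bounds on slopes and heights & \ref{sec:size}\\
$m$, $K$ & Number of vertices in a block, number of blocks & \ref{sec:size}\\
$\langle a_0,a_1,a_2\rangle$ & Constant line that stores three blocks & \ref{sec:size}\\ \hline
$T$ & Distance between the two bends of a weighted gadget & \ref{sec:weight}\\
\end{tabular}
\end{center}

\end{document}
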